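# Forcing of expansion and sharp bounds on the renormalization depth of piecewise affine maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an additive constant, how many renormalizations other than period doublings a piecewise affine interval map can have. If $\log|Df|$ has variation $V$ and there are $m$ turning points, the largest possible number is $2e^{V/2}+\log_3m+O(1)$ for $m\ge2$, and $3e^{V/3}+V/6+O(1)$ for $m=1$. We also bound the number of period doublings, with the optimal leading coefficient.

## 1. Introduction

A smooth interval map can be infinitely renormalizable, but a piecewise affine one cannot. This is a theorem of Martens and Tresser [MT, Theorem C], proved for period doubling also by Jiménez López and Snoha [JS]. It leaves open how soon renormalization has to stop, and that is the question answered here. Section 2 contains three inequalities for cyclic permutations, section 3 derives the upper bounds from them, and section 4 constructs the extremal maps.

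A continuous map $f:[0,1]\to[0,1]$ is *piecewise affine* if it has finitely many affine pieces, none of zero slope. Its *corners* are the points of $(0,1)$ where the slope changes. The total variation of $\log|Df|$ is denoted by $V(f)$.

A *cycle* of $f$ is a collection $\mathcal J$ of disjoint closed intervals $J_0,\dots,J_{q-1}$ of positive length with $f(J_i)\subset \pi J_i$, where $\pi J_i=J_{i+1\bmod q}$. A *block structure* is a partition of $\mathcal J$ into blocks which are permuted by $\pi$ and which consist of intervals consecutive on the line. The leftmost block determines the others. Hence the block structures form a chain
$$\mathcal B_0,\ \mathcal B_1,\ \dots,\ \mathcal B_n,$$
each refining the previous one, from a single block down to single intervals (compare [BM]). We call $n$ the *depth* of the cycle.

**Definition 1.1.** *Step $k$* is the passage from $\mathcal B_k$ to $\mathcal B_{k+1}$. It divides every block into $a_k\ge2$ *children*. The open intervals which separate adjacent children of the same block are the *gaps* of the step. The step is a *doubling* if $a_k=2$, and *primitive* otherwise.

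Every cycle containing $\mathcal J$ defines a block structure. So in a nested sequence of cycles ending with $\mathcal J$ the period increases at most $n$ times, and each increase by a factor which is not a power of $2$ uses a primitive step. In all our examples every block structure comes from a cycle.

Let $N(V,m)$ be the largest number of primitive steps in a cycle of a piecewise affine map with $V(f)\le V$ and at most $m$ turning points.

**Theorem A.** *For all $V\ge0$ and $m\ge1$,*
$$N(V,m)<2e^{V/2}+\log_3m+1 .$$
*Moreover, with error terms bounded by an absolute constant,*
$$N(V,m)=2e^{V/2}+\log_3m+O(1)\quad(m\ge2),\qquad N(V,1)=3e^{V/3}+\frac V6+O(1).$$

The upper bounds do not involve the number of corners. We prove them for all absolutely continuous piecewise monotone maps for which $\log|Df|$ has bounded variation. On the other hand, the order $e^{V/2}$ is already reached by maps with four affine pieces.

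**Theorem B.** *For every large $V$ there is a piecewise affine map with at most three corners and $V(f)\le V$ which has a cycle with at least $\frac32e^{V/2}$ primitive steps.*

For attracting orbits the answer is exact. Call a periodic orbit in $(0,1)$ *attracting* if it avoids the corners and its multiplier has absolute value less than $1$. Its steps are those of a cycle of small intervals around it. Put
$$F(x)=x\max\Big\{1+x,\ \frac{e^Vx}{e^Vx-1}\Big\},\qquad x\ge 2e^{-V}.$$

**Theorem C.** *Let $N\ge1$. A piecewise affine map with $V(f)\le V$ and an attracting periodic orbit with at least $N$ primitive steps exists if and only if $F^N(2e^{-V})<1$.*

For $N=1$ the condition is $e^V>4$, and for $N=2$ it is $e^V>2+2\sqrt5$. In particular, if $V(f)\le\log4$ then the period of every attracting orbit is a power of $2$, and the constant $\log 4$ is optimal.

Tent maps with slope close to $1$ show that a bound on the number of doublings needs one more parameter. Let
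$$\lambda_k=\prod_G\ \sup_G|Df|,$$
where $G$ runs over the gaps of step $k$. For a doubling whose gaps contain no corner, this is the absolute value of the multiplier of the periodic orbit which runs through these gaps.

**Theorem D.** *Consider a cycle of depth $n$ of a piecewise affine map with $V(f)\le V$ and at most $d$ corners, $d\geq 1$.*

1. *Every doubling $k<n-1$ has $1<\lambda_k\le2^de^V$. The doublings fall into at most $2^d$ classes such that $\lambda_{k'}\ge\lambda_k^2$ whenever $k<k'$ are in the same class.*
2. *If $0<\delta\le1$ and $\lambda_k\ge e^\delta$ for all doublings, then*
$$n\le2^{d-1}\log_2(1/\delta)+C(d,V).$$
3. *For every $d$ there is a $V$ for which the coefficient $2^{d-1}$ cannot be lowered.*

The theorem of Martens and Tresser follows from Theorems A and D; see Corollary 3.4. Their proof is by contradiction and states no bound. Its Expansion-Lemma produces multipliers of size at least $1+e^{-11V}$, which for a fixed number of corners leads to a bound of order $Ve^{11V}$ for the primitive steps. Alsedà, Jiménez López and Snoha [AJS] showed that piecewise smooth maps with nowhere vanishing Lipschitz derivative have only period doubling solenoids. Theorem A is also a quantitative form of that result. For the metric theory of such maps see [H].

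Three ideas are taken from [MT]: the forcing theorem quoted as Theorem 2.1, the use of a sum of logarithms of slopes which grows at every step, and the observation that at a doubling this growth is governed by finitely many signed sums of jumps. Their distortion estimate is replaced by the inequalities of section 2.

## 2. Forcing

In this section $X$ is the disjoint union of sets $X_0,\dots,X_{q-1}$, each consisting of $a\ge2$ points on its own copy of the line, and $\pi$ is a cyclic permutation of $X$ with $\pi X_j=X_{j+1\bmod q}$. A *gap* is an interval bounded by two adjacent points of some $X_j$. If $G$ has endpoints $p,p'$, then $\pi G$ denotes the interval with endpoints $\pi p,\pi p'$.

**Theorem 2.1** ([MT, Theorem 2.1]; see also [AJS]). *There is a permutation $\phi$ of the gaps such that $\phi(G)\subset\pi G$ for all $G$.*

In [MT] this is stated for an arbitrary permutation of a finite subset of the line. We apply it to each of the bijections $X_j\to X_{j+1}$.

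A *slope function* is a function $s$ on the gaps with $s(G)\ge s_0(G):=|\pi G|/|G|$. A *selection* $\gamma$ assigns to every point of $X$ a gap adjacent to it. Fix $s$ and put
$$\lambda=\prod_Gs(G),\qquad \Lambda(\gamma)=\prod_{p\in X}s(\gamma(p)).$$
The same products for $s_0$ are denoted by $\lambda_0$ and $\Lambda_0(\gamma)$. For a gap $H$ let $E(H)=\pi(\phi^{-1}H)\supset H$ and $t_H=|E(H)|/|H|\geq 1$. Then
$$\lambda\ge\lambda_0=\prod_Ht_H\ge1.\tag{2.1}$$

We call $\pi$ *paired* if $X$ splits into pairs of adjacent points which are permuted by $\pi$. For this it suffices that all the images of one pair are pairs of adjacent points. Indeed, these images are the edges of a $\pi$-invariant graph on $X$. All its vertices have the same degree, and an extreme point of $X_0$ has degree at most one.

There is a selection $\gamma_*$ with $\gamma_*(\pi p)\subset\pi\gamma_*(p)$ for all $p$. To obtain it, start at an extreme point of $X_0$ and use this inclusion to define $\gamma_*$ along the orbit. The definition closes up because only one gap is adjacent to the starting point. We have
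$$\Lambda(\gamma_*)\ge\prod_{p\in X}\frac{|\pi\gamma_*(p)|}{|\gamma_*(\pi p)|}\ge1,\tag{2.2}$$
and every factor of this product is at least $1$.

**Proposition 2.2.** *If $\pi$ is not paired, there is $t\in(1,\lambda]$ with $\Lambda(\gamma_*)\ge t^2/(t-1)$.*

*Proof.* There are more points than gaps, so some gap $G$ is selected by both of its endpoints $p,p'$. If $\pi G$ is a single gap, it has the same property. Since $\pi$ is not paired, after moving forward we may assume that $E=\pi G$ contains at least two gaps. Then $\gamma_*(\pi p)$ and $\gamma_*(\pi p')$ are the two distinct end gaps of $E$.

Let $H$ be a longest gap in $E$ and $t=|E|/|H|$. Then $1<t\le t_{\phi(G)}\le\lambda$. The product of the lengths of the two end gaps is at most $|H|(|E|-|H|)$. So the factors of $p$ and $p'$ in (2.2) have product at least $t^2/(t-1)$. ∎ (Proposition 2.2)

**Proposition 2.3.** *If $\pi$ is not paired and $\lambda<2$, there is a selection $\gamma$ with $\Lambda(\gamma)\le\lambda(\lambda-1)$.*

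*Proof.* Let $\theta=\lambda/\lambda_0\ge1$. A gap is selected at most twice, so $\Lambda(\gamma)\le\theta^2\Lambda_0(\gamma)$. Also $\theta^2\lambda_0(\lambda_0-1)\le\lambda(\lambda-1)$. We may therefore assume $s=s_0$.

**Claim.** *If $H$ is a shortest gap adjacent to $p$, then $p$ is an endpoint of $E(H)$.*

Otherwise $E(H)$ would contain the gaps on both sides of $p$. Then $t_H\ge2$, which contradicts (2.1).

For each $p$ choose a shortest adjacent gap $H(p)$, and let $\rho(p)$ be its length. By the Claim, $\gamma(p)=\phi^{-1}H(\pi p)$ is adjacent to $p$. Hence
$$s(\gamma(p))\le t_{H(\pi p)}\,\frac{\rho(\pi p)}{\rho(p)}.\tag{2.3}$$
Again by the Claim, a gap $H$ which is shortest at both of its endpoints has $t_H=1$. So the product of the right-hand sides of (2.3) is at most $\lambda$. It remains to gain a factor $\lambda-1$.

Let $H_0$ be a shortest gap of all, and $H_i=\phi^{-i}H_0$. Then $E(H_0)=H_0$. Let $r$ be the first index with $E(H_r)\ne H_r$. Since $\pi$ is not paired, $r$ exists and $1\le r<\#X$. We have $\pi H_i=H_{i-1}$ for $1\le i\le r$.

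The interval $E(H_r)$ contains a second gap which meets $H_r$ at an endpoint $p_r$. Thus $\rho(p_r)\le(\lambda-1)|H_r|$. The points $p_i=\pi^{r-i}p_r\in\partial H_i$, $0\le i\le r$, are distinct. Redefine $\gamma(p_i)=H_i$ for $1\le i\le r$. These points now contribute
$$\prod_{i=1}^rs(H_i)=\frac{|H_0|}{|H_r|}\le(\lambda-1)\frac{\rho(p_0)}{\rho(p_r)},$$
whereas their right-hand sides in (2.3) have product at least $\rho(p_0)/\rho(p_r)$. ∎ (Proposition 2.3)

The last proposition is needed only for unimodal maps. Its point is that the small slope comes before the large one.

**Proposition 2.4.** *Let $q=1$, $a\ge3$, $X=\{p_1<\dots<p_a\}$, $G_i=(p_i,p_{i+1})$ and $\pi p_i=p_{\sigma(i)}$. Suppose that $\sigma$ first increases and then decreases, and that it does not exchange the left half of $X$ with the right half. If $\lambda<2$, there are $i<j$ with*
$$s(G_i)\le\lambda-1,\qquad s(G_j)\ge\frac\lambda{\lambda-1}.$$

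*Proof.* With $\theta$ as above we have $s\le\theta s_0$, $\theta(\lambda_0-1)\le\lambda-1$ and $\lambda_0\le\lambda$. So we may again assume $s=s_0$.

Since $\sigma$ is cyclic, $\sigma(a)=1$, and $b=\sigma(1)$ satisfies $2\le b<a$. The values below $b$ are taken last, that is, $\sigma(a+1-h)=h$ for $h<b$. Put $i=b-1$ and $j=a+1-b$. Then $\sigma$ maps $\{1,\dots,j\}$ onto $\{b,\dots,a\}$. If $j<i$, the set $\{j+1,\dots,i\}$ would be invariant. If $j=i$, the two halves would be exchanged. Hence $i<j$, and both $\pi G_i$ and $G_j$ lie in $[p_b,p_a]$.

Colour each value $h<a$ according to whether $\sigma$ takes it before or after the value $a$. Let $b=b_1<\dots<b_r<a$ be the values whose colour differs from that of their predecessor, and let $b_{r+1}=a$. Each $p_h$ with $h<a$ is the left endpoint of exactly one interval $\pi G$. Its right endpoint is given by the next value of the same colour, or by $a$ if there is none. This value is $b_{l+1}$ if $h=b_l-1$ with $l\le r$, and $h+1$ otherwise. Therefore
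$$\lambda=\prod_{l=1}^r\Big(1+\frac{w_l}{g_l}\Big),\qquad g_l=p_{b_l}-p_{b_l-1},\quad w_l=p_{b_{l+1}}-p_{b_l}.$$
From $\lambda<2$ we get $g_1>w_1\ge g_2>w_2\ge\cdots$. Hence
$$s(G_i)\le\frac{\sum_l w_l}{g_1}\le\sum_l\frac{w_l}{g_l}\le\lambda-1.$$
The left endpoint of $\pi G_j$ is $p_{b-1}$, so $|\pi G_j|=g_1+w_1$. Also $|G_j|\le\max_l w_l=w_1$. Thus $s(G_j)\ge1+g_1/w_1\ge\lambda/(\lambda-1)$. ∎ (Proposition 2.4)

## 3. Renormalization

Let $f$ be absolutely continuous with at most $m$ turning points, and fix a version of $\log|Df|$ with variation at most $V$. For piecewise affine maps we take the right continuous one. Throughout, $W=e^V$.

Fix a cycle $\mathcal J$ of depth $n\ge1$. Its intervals and the gaps of all its steps will be called *pieces*. Put $s(G)=\sup_G|Df|$ for a gap, and $s(J)=\inf_{\operatorname{int}J}|Df|$ for $J\in\mathcal J$. Read from left to right, the sequence $\log s$ has variation at most $V$. Write
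$$\log s=u-v,$$
where $u$ and $v$ are nondecreasing and $u+v$ increases by at most $V$ in total. For a block $B$ with leftmost interval $J$ and rightmost interval $J'$ let $\psi(B)=u(J)-v(J')$. Define
$$x_k=\exp\sum_{B\in\mathcal B_k}\psi(B).$$
The sum $\log x_k$ is a variant of the boundary sum used in [MT].

To apply section 2 to step $k$, collapse the convex hull of each child to a point and keep the lengths of the gaps of this step. If a gap $G$ separates the children $B'$ and $B''$, then $f(\overline G)$ covers every gap between $\pi B'$ and $\pi B''$. Hence $s$ is a slope function, with $\lambda=\lambda_k$. We write $\Lambda_k(\gamma)$ for the other product. At a primitive step $\pi$ is not paired, since the pairs would form a block structure strictly between $\mathcal B_k$ and $\mathcal B_{k+1}$.

**Lemma 3.1.** *For every step $k$ and every selection $\gamma$,*

1. $x_{k+1}\ge\lambda_kx_k$ *and* $\lambda_k\ge\max\{1,x_k^{a_k-1}\}$;
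2. $\lambda_kx_k\le\Lambda_k(\gamma)\le W\lambda_kx_k$;
3. $x_0\ge1/W$ *and* $x_n\le2^m$.

*Proof.* Let $B\in\mathcal B_k$ have children $B_1<\dots<B_a$, separated by the gaps $K_1,\dots,K_{a-1}$. Let $K_0$ and $K_a$ be the leftmost and rightmost intervals of $B$. Both $\psi(B_i)$ and $\log s(\gamma(B_i))$ lie between
$$u(K_{i-1})-v(K_i)\qquad\text{and}\qquad u(K_i)-v(K_{i-1}).$$
The lower bounds add up to $\psi(B)+\sum_{i=1}^{a-1}\log s(K_i)$. The sum of the upper bounds exceeds this by the increase of $u+v$ across $B$. Summing over $B$ gives (2) and the first part of (1). The second part of (1) follows from (2.1) and from $\log s(K_i)\ge\psi(B)$.

Some gap has $s(G)\ge1$, and $\log x_0\ge\log s(G)-V$. Finally, if the interior of $J$ contains $m_J$ turning points, then $s(J)|J|\le(m_J+1)|\pi J|$. So $x_n=\prod_J s(J)\le\prod_J(m_J+1)\le2^m$. ∎ (Lemma 3.1)

**Expansion-Lemma 3.2.** *Let step $k$ be primitive.*

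1. *There is $t\in(1,\lambda_k]$ with $Wx_{k+1}\ge t^2/(t-1)$.*
2. $\lambda_k\ge\min\{2,1+x_k\}$.
3. *If $m=1$, $k\ge1$ and $\lambda_k<2$, then $Wx_k\ge\lambda_k/(\lambda_k-1)^2$.*

*Proof.* Parts (1) and (2) follow by combining Lemma 3.1 with Propositions 2.2 and 2.3 respectively.

For (3) we may assume that the turning point is a maximum. Let $J_*$ be the interval which $\pi$ maps to the rightmost one. Then $\pi$ increases up to $J_*$ and decreases from there on. Number the blocks of $\mathcal B_k$ as $B_1,\dots,B_q$, with $\pi B_l=B_{l+1}$ and $J_*\in B_q$. Thus $B_1$ is the rightmost block.

For $l<q$ the map $\pi$ is monotone on $B_l$ together with the neighbouring intervals of $\mathcal J$. Orient $B_1$ from left to right, and transport this orientation by $\pi$ to $B_2,\dots,B_q$. Let $G_l^1,\dots,G_l^{a-1}$ be the gaps of step $k$ in $B_l$, in this order, and put $S_i=\prod_ls(G^i_l)$.

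**Claim 1.** *There are $i<j$ with $S_j/S_i\ge\lambda_k/(\lambda_k-1)^2$.*

The return map $\pi^q$ permutes the children of $B_1$ cyclically, first increasing and then decreasing. It does not exchange the two halves, because the step is primitive. By telescoping, $S_i\ge|\pi G_q^i|/|G_1^i|$. So the $S_i$ form a slope function for the return map, with product $\lambda_k$. Now apply Proposition 2.4.

Let $\gamma_*$ be the selection of (2.2) for step $k-1$. It assigns an adjacent gap to each $B_l$.

**Claim 2.** *The gap $\gamma_*(B_l)$ precedes $B_l$ in the orientation of $B_l$.*

This holds for the rightmost block $B_1$. It passes from $l$ to $l+1$ by the monotonicity noted above and the inclusion $\gamma_*(B_{l+1})\subset\pi\gamma_*(B_l)$.

Let $K_l$ and $K_l'$ be the leftmost and rightmost pieces of the stretch formed by $B_l$ and $\gamma_*(B_l)$. The pieces $\gamma_*(B_l)$, $G_l^i$, $G_l^j$ lie in this stretch in monotone order. Hence
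$$\log\frac{s(\gamma_*(B_l))\,s(G_l^j)}{s(G_l^i)}\le u(K_l')-v(K_l)\le\psi(B_l)+(u+v)(K'_l)-(u+v)(K_l).$$
Two stretches share at most an end piece. Summing over $l$ therefore gives $\Lambda_{k-1}(\gamma_*)S_j/S_i\le Wx_k$. Together with (2.2) and Claim 1 this proves (3). ∎ (Lemma 3.2)

To count steps we use three pairs of increasing functions, defined for $y\ge2$ in the first line and for $y\ge1$ in the others:
$$\begin{aligned}
g_1(y)&=\frac{y^2}{y-1}, & h_1(y)&=y-\log y,\\
g_2(y)&=\tfrac12\big(y+\sqrt{y^2+4y}\big), & h_2(y)&=y+\log y,\\
g_3(y)&=\tfrac12+\sqrt{y^2+\tfrac14}, & h_3(y)&=2y-\tfrac12\log y.
\end{aligned}$$
Note that $g_2$ is the inverse of $z\mapsto z^2/(z+1)$, and that $y+\frac12\le g_i(y)\le y+2$.

**Lemma 3.3.** *If $y_{j+1}\ge g_i(y_j)$ for $0\le j<r$, then $r\le h_i(y_r)-h_i(y_0)+O(1)$, and for $i=1,2$ the error term can be omitted. If $y_{j+1}=g_i(y_j)$ throughout, then $r=h_i(y_r)-h_i(y_0)+O(1)$.*

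*Proof.* With $t=g_i(y)/y$, the increment $h_i(g_i(y))-h_i(y)$ equals $t-\log t\ge1$ for $i=1$, and $t^{-1}+\log t\ge1$ for $i=2$. In all three cases it is $1+O(y^{-2})$; for $i=3$ use $g_3(y)=y+\frac12+\frac1{8y}+O(y^{-2})$. The errors have a bounded sum because $y_j\ge1+j/2$. ∎ (Lemma 3.3)

*Proof of the upper bounds in Theorem A.* Let the primitive steps be $k_1<\dots<k_N$, and put $\xi_j=x_{k_j+1}$. The sequence $x_k$ is nondecreasing, so $x_{k_{j+1}}\ge\xi_j$. We claim that
$$W\xi_1\ge4,\qquad W\xi_{j+1}\ge g_1(W\xi_j),\qquad \xi_{j+1}\ge\xi_j\min\{2,1+\xi_j\},\qquad \xi_{j+1}\ge\xi_j^3.\tag{3.1}$$

The first inequality follows from Lemma 3.2(1), since $t^2/(t-1)\ge4$. For the second, put $y=W\xi_j\ge4$. For some $t>1$ we have $W\xi_{j+1}\ge\max\{ty,\ t^2/(t-1)\}$. If $t\ge y/(y-1)$, the first entry is at least $g_1(y)$. Otherwise the second one is, because $t^2/(t-1)$ decreases on $(1,2]$. The last two inequalities come from Lemma 3.2(2) and Lemma 3.1(1).

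For $R\ge1$ let $N_1$, $N_2$, $N_3$ count the indices with $\xi_j\le1/R$, with $1/R<\xi_j\le1$, and with $\xi_j>1$. Lemma 3.3 with $i=2$, applied to the numbers $1/\xi_j$ in reverse order, gives
$$N_2\le R+\log R.$$
If $N_3\ge2$, the second term of the third group exceeds $2$. Then $2^{3^{N_3-2}}<\xi_N\le2^m$. So in all cases
$$N_3<2+\log_3m.$$
Take $R=W^{1/2}$. If $N_1\ge1$, then $N_1\le1+h_1(R)-h_1(4)\le R-\log R-1$. The last expression is nonnegative, so it also bounds $N_1=0$. Adding the three estimates gives $N<2R+\log_3m+1$.

Now let $m=1$ and $k=k_{j+1}$ with $j\ge1$. Then $Wx_k\ge\lambda_k/(\lambda_k-1)^2$. This is Lemma 3.2(3) if $\lambda_k<2$, and otherwise it follows from $Wx_k\ge4$. The inequality is equivalent to $\sqrt{W\lambda_kx_k}\ge g_3(\sqrt{Wx_k})$. Hence
$$\sqrt{W\xi_{j+1}}\ge g_3\big(\sqrt{W\xi_j}\big).$$
Take $R=W^{1/3}$. The first group consists of the indices with $\sqrt{W\xi_j}\le R$, so $N_1\le2R-\frac12\log R+O(1)$. Therefore
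$$N\le3R+\tfrac12\log R+O(1)=3e^{V/3}+V/6+O(1).$$
∎ (Theorem A, upper bounds)

*Proof of necessity in Theorem C.* For a cycle of small intervals around an attracting orbit, $x_n$ is the absolute value of the multiplier. So all $\xi_j$ are less than $1$. By (3.1) we get $W>4$, $\xi_1\ge4/W=F(2/W)$ and $\xi_{j+1}\ge F(\xi_j)$. Since $F$ is increasing, $F^N(2/W)\le\xi_N<1$. ∎ (Theorem C, necessity)

*Proof of Theorem D(1) and (2).* Put $\ell_k=\log\lambda_k$ and $L=V+d\log2$. By Lemma 3.1 we have $0\le\ell_k\le L$.

Suppose that $\ell_k=0$ at a doubling. Then $s(G)|G|=|\pi G|$ for every gap $G$ of this step, and $\pi G$ is a single gap. So $f$ maps the endpoints of $G$ to those of $\pi G$. The intervals of $\mathcal J$ adjacent to these gaps thus form an invariant family, which must be all of $\mathcal J$. Hence $k=n-1$.

In each gap $G$ choose a point which is not a corner and at which $|Df|=s(G)$. Choose one more point, not a corner, inside the rightmost interval of $\mathcal J$. Let $Z_k$ consist of this last point and the points chosen in the gaps of the steps before $k$. Put
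$$b_k=\sum_{z\in Z_k}\log|Df(z)|,\qquad\text{so that}\qquad b_{k+1}=b_k+\ell_k.$$

At a doubling, join each point of $Z_{k+1}\setminus Z_k$ to the next point of $Z_k$ on its right. The resulting segments are disjoint, and their set of endpoints is $Z_{k+1}$. Let $P_k$ be the set of corners in these segments. If $\Delta(P)$ denotes the sum of the jumps of $\log|Df|$ over a set $P$ of corners, then
$$\ell_k=b_k-\Delta(P_k).\tag{3.2}$$
If $k<k'$ and $P_k=P_{k'}$, it follows that $\ell_{k'}-\ell_k=b_{k'}-b_k\ge\ell_k$. This proves (1).

For (2) we may assume that $f$ has a turning point, since otherwise $n\le1$. Call a set of corners *odd* if it contains an odd number of turning points. There are at most $2^{d-1}$ odd sets. Call a doubling *plain* if its gaps contain no turning point. All but at most $d$ doublings are plain.

**Claim.** *If $p$ and $p+1$ are plain doublings, then $P_p$ or $P_{p+1}$ is odd.*

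The set $P_k$ is odd exactly when the product of $Df$ over $Z_{k+1}$ is negative. The product over $Z_{p+2}\setminus Z_{p+1}$ is negative, because $f$ is monotone on the gaps of step $p+1$ and the return map exchanges the two children of a block. The Claim follows.

Let $\Sigma$ be the set of values of $\Delta$. A *run* is a maximal string of consecutive plain doublings along which the set $\Sigma\cap(-\infty,b_k)$ does not change. There are at most $N(V,d)+d+2^d+1$ runs.

Consider a run $p,\dots,p+r-1$ with $r\ge4$. Let $w$ be the largest element of $\Sigma$ below $b_p$, and let $w'\le w$ be the largest value of an odd set below $b_p$. These exist by (3.2) and the Claim. By (3.2), $b_k-w$ at least doubles at each step of the run. By the Claim,
$$b_{p+2}-w\ge\ell_p+\ell_{p+1}\ge\max\{\delta,\ w-w'\}.$$
Consequently
$$b_{p+r-1}-w'\ge2^{r-3}(b_{p+2}-w)\ge2^{r-4}(b_{p+2}-w').$$
By (3.2), the interval $[b_{p+2}-w',\,b_{p+r-1}-w']$ lies in $[\delta,L+V]$. For different runs with the same $w'$ these intervals do not overlap. So the numbers $r-4$ of such runs add up to at most $\log_2((L+V)/\delta)$. There are at most $2^{d-1}$ possible values of $w'$, and the number of steps not yet counted is bounded in terms of $d$ and $V$. ∎ (Theorem D(1), (2))

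**Corollary 3.4** ([MT]). *No piecewise affine map has an infinite nested sequence of cycles with increasing periods.*

*Proof.* In such a sequence the chain of block structures of each cycle extends that of the previous one. For fixed $k$, the number $\lambda_k$ is a product of a fixed number of absolute values of slopes. So $\lambda_k$ and $P_k$ take finitely many values as the cycle varies. Along a diagonal subsequence they are eventually constant for every $k$. By Theorem A all but finitely many steps are doublings, so one of the limiting classes is infinite. By Theorem D(1), along this class $\lambda_k$ exceeds $1$, is at least squared each time, and is bounded. This is impossible. ∎ (Corollary 3.4)

## 4. Examples

We first prescribe the combinatorics of a cycle, then the slopes, and finally solve for the lengths.

Start with one block, of level $0$. Suppose that the blocks of level $k$ are labelled $0,\dots,q-1$, that $\pi$ adds $1$ to the labels modulo $q$, and that block $j$ has been given a sign $\tau_j$. Choose $a\ge2$. The children of $j$ are the blocks of level $k+1$ with labels
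$$j+q,\ \ j+2q,\ \ \dots,\ \ j+(a-1)q,\ \ j.$$
They are placed in this order from left to right if $\tau_j=+$, and from right to left if $\tau_j=-$. Let $G_j^1,\dots,G_j^{a-1}$ be the gaps between them, in the same order. Then
$$\pi G_j^i=G_{j+1}^i\ \ (j<q-1),\qquad \pi G^i_{q-1}=G_0^{i+1}\ \ (i<a-1),$$
and $\pi G_{q-1}^{a-1}$ covers all of $G_0^1,\dots,G_0^{a-1}$. We stop at some level $n$, whose blocks are the intervals of the cycle.

There is no block structure strictly between two levels. One of its blocks would contain the first two children of some $j$. It would then be invariant under $\pi^q$, and so contain all children of $j$.

Next give the intervals nonnegative *weights* with sum $V$. This can be done level by level, by dividing the weight of each block among its children. Choose $x_0>0$, and for every piece $K$ put
$$s(K)=x_0\exp(\text{weight strictly to the left of }K).$$
Let $x_k$ be the product of $s$ over the leftmost intervals of the blocks of level $k$. For step $k$ put $S_i=\prod_js(G^i_j)$. Then
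$$S_i=x_ke^{\mu_i},\qquad x_{k+1}=x_kS_1\cdots S_{a-1},\tag{4.1}$$
where $\mu_i$ is the sum over $j$ of the weights of the children of $j$ to the left of $G^i_j$.

**Lemma 4.1.** *Suppose that every step satisfies*
$$\sum_{i=1}^{a-1}\frac1{S_iS_{i+1}\cdots S_{a-1}}\le1,\tag{4.2}$$
*and let $\nu_J\ge1$ be integers with $x_n<\prod_J\nu_J$. Then for small $\eta>0$ there is a piecewise affine map $f$ with a cycle of the given combinatorial type such that $|Df|=(1+\eta)s(K)$ on each piece $K$. It is affine on each gap, and has $\nu_J$ laps on each interval $J$, the first of them with any prescribed direction. Moreover $V(f)\le V$, and the convex hulls of the blocks of each level form a cycle.*

*Proof.* Replace $s$ by $(1+\eta)s$. Then (4.2) becomes strict, and we still have $\prod_J s(J)/\nu_J<1$. So we can choose lengths with $s(J)|J|/\nu_J<|\pi J|$ for all $J$. Map $J$ into the interior of $\pi J$ by $\nu_J$ laps of equal length and slopes $\pm s(J)$.

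The lengths of the gaps are determined one step at a time, starting with the last. For a gap $G$ of step $k$, the distance between the images of its endpoints is $|\pi G|+r_G$. Here $|\pi G|$ is the total length of the gaps of step $k$ between these images, and $r_G>0$ is already known. We must solve
$$s(G)|G|=|\pi G|+r_G.$$
Put $T=\sum_i|G_0^i|$. Successive substitution gives $|G_0^i|=T/(S_i\cdots S_{a-1})+r_i$, with known $r_i>0$. Since (4.2) is strict, summing over $i$ gives a positive solution $T$. All the lengths are then positive.

Extend $f$ affinely over the gaps, and rescale the union of the pieces to $[0,1]$. The convex hull of each block is mapped into that of the next. The function $\log|Df|$ is nondecreasing and increases by at most $V$. ∎ (Lemma 4.1)

The signs control the number of turning points. We always take $\tau_0=+$ and $\tau_{j+1}=\epsilon_j\tau_j$ for $j<q-1$, with $\epsilon_j$ given by one of the two rules below. Then $f$ has direction $\epsilon_j$ on the gaps $G_j^i$. On the gaps $G_{q-1}^i$ it increases to the left of the child $aq-1$ and decreases to the right of it. A prime will refer to the next level.

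**Unimodal rule.** Take $\epsilon_j=+$ if block $j$ is to the left of block $q-1$, and $\epsilon_j=-$ otherwise.

By induction, at every level $f$ increases on the earlier gaps to the left of block $q-1$ and decreases on those to its right.

**Lemma 4.2.** *Under the unimodal rule, after a step with $a=2$ the right child of every block has sign $+$.*

*Proof.* For $j<q-1$ we have $\epsilon'_j=\epsilon'_{j+q}=\epsilon_j$. Also $\epsilon'_{q-1}=-\tau_{q-1}$. Hence $\tau'_j=\tau_j$ and $\tau'_{j+q}=-\tau_j$ for $0\le j<q$. The right child of $j$ is $j$ if $\tau_j=+$, and $j+q$ otherwise. ∎ (Lemma 4.2)

**Bimodal rule.** Here all $a\ge3$. At each level $k\ge1$ a block $c$ to the right of block $q-1$ is marked, starting with $c=0$ at level $1$. For $j\ne c$ take $\epsilon_j=-$ if block $j$ lies between the blocks $q-1$ and $c$, and $\epsilon_j=+$ otherwise. Choose $\epsilon_c$ so that $\tau_{q-1}=+$. Let $c'$ be the leftmost child of $c$ if $\epsilon_c=+$, and the rightmost child if $\epsilon_c=-$.

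By induction, at every level $f$ decreases on the earlier gaps between the blocks $q-1$ and $c$, and increases on the others.

**Lemma 4.3.** *Under the bimodal rule, a child which is neither leftmost nor rightmost has the sign of its parent. If all $a=3$, the leftmost block of every level has sign $+$.*

*Proof.* At levels $0$ and $1$ all signs are $+$. Consider a later step, and read the indices of $\tau$ modulo $q$. The rule gives $\epsilon'_i=\tau_i\tau_{i+1}$ for all $i<aq-1$ other than $q-1$ and $c'$. Also $\tau'_{aq-1}=+=\tau_{q-1}$. Going down from $aq-1$ we obtain
$$\tau'_i=\tau_i\qquad\text{for } i>\max\{q-1,c'\}.$$
Since $c'\le c+q<2q$, this covers all labels $i\ge2q$, which is the first statement.

Let all $a=3$. We show by induction that $c<(q-1)/2$, and that block $(q-1)/2$ is leftmost and has sign $+$. This holds at level $1$. The leftmost child of that block is $(3q-1)/2$. This label exceeds $\max\{q-1,c'\}$, so the child has sign $+$ too. ∎ (Lemma 4.3)

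Unless stated otherwise we take $\nu_J=1$ and give $J$ the direction of an adjacent gap. The two rules then produce maps with at most one and at most two turning points respectively.

*Proof of sufficiency in Theorem C and of the lower bound in Theorem A for $m\ge2$.* Use the bimodal rule with all $a=3$, and let $x_0=2/W$. Define
$$\beta_k=\max\Big\{x_k,\frac1{Wx_k-1}\Big\},\qquad\alpha_k=\max\Big\{\beta_k,1+\frac1{\beta_k}\Big\},$$
$$x_{k+1}=\alpha_k\beta_kx_k=\max\{F(x_k),x_k^3\}.$$
Then $x_k$ increases, and $x_k\le\beta_k\le\alpha_k\le Wx_k$. The ratios $\beta_k/x_k$ and $\alpha_k/x_k$ are nonincreasing; for the second one note that $(1+1/\beta_k)/x_k=\min\{(1+x_k)/x_k^2,\,W\}$.

Represent the total weight by the segment $[0,V]$. At step $k$ send $\omega\in[0,V]$ to the left child of its block if $\omega<\log(\beta_k/x_k)$, to the right child if $\omega>\log(\alpha_k/x_k)$, and to the middle child otherwise. Each $\omega$ goes left for some steps, then to the middle, and then right. By Lemma 4.3, a middle child receives weight only from a block of sign $+$.

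It follows from (4.1) that $S_1=\beta_k$ and $S_2=\alpha_k$. So the sequence $x_k$ agrees with the one in (4.1), and (4.2) holds. If $F^N(2/W)<1$, then $x_N=F^N(2/W)$. Lemma 4.1 with $n=N$ now gives an attracting orbit with $N$ primitive steps. ∎ (Theorem C)

Let $k_0$ be the first index with $x_{k_0}\ge1$, and $R=W^{1/2}$. We claim that $k_0=2R+O(1)$. For bounded $W$ this is clear, since $Wx_k$ grows by at least $1$ at each step. So let $W$ be large.

As long as $Wx_k-1\le1/x_k$, the numbers $Wx_k$ follow the orbit of $2$ under $g_1$. When this condition first fails, both $Wx_k$ and $1/x_k$ equal $R+O(1)$. From then on $1/x_k=g_2(1/x_{k+1})$ as long as $x_{k+1}<1$. By Lemma 3.3,
$$k_0=h_1(R)+h_2(R)+O(1)=2R+O(1).$$
Stopping at $n=k_0-1$, when this is positive, proves the lower bound for $m=2,3$.

For $m\ge4$ let $i$ be the largest integer with $2+2\cdot3^i\le m$, and stop at $n=k_0+i$. We have $x_{k_0}\le2$, and hence $x_n\le2^{3^i}$. Take $\nu_J=3$ on $3^i$ of the $3^n$ intervals, with the first lap in the direction of an adjacent gap. Lemma 4.1 applies, and the map has at most $m$ turning points. Its cycle has $n=2R+\log_3m+O(1)$ primitive steps. ∎ (Theorem A, $m\ge2$)

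*Proof of the lower bound in Theorem A for $m=1$.* We may assume that $W$ is large. Use the unimodal rule, start with $x_0=2/W$, and alternate steps with $a=2$ and $a=3$. Let $x\in[2/W,1)$ be the current value of $x_k$, and $y=Wx$.

At the step with $a=2$, give total weight $-\log x$ to the left children. Then $S_1=1$, so (4.2) holds and $x$ does not change. By Lemma 4.2, the remaining weight $\log y$ lies in blocks of sign $+$.

For the step with $a=3$, let $\beta_*\in(0,1]$ solve $(1+\beta_*)/\beta_*^2=y$. Put $\beta=\max\{x,\beta_*\}$ and $\alpha=1+1/\beta$. Then
$$x\le\beta\le\alpha\le\alpha/\beta\le y.$$
Give weight $\log(\alpha/\beta)$ to middle children of blocks of sign $+$. Of the rest, give $\log(\beta/x)$ to left children and $\log(y/\alpha)$ to right children. Then $S_1=\beta$ and $S_2=\alpha$. So (4.2) holds, and $x$ is replaced by $x(1+\beta)$. We stop at the last value below $1$ and apply Lemma 4.1.

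Let $R=W^{1/3}$. As long as $Wx^3\le1+x$ we have $\beta=\beta_*$, and $\sqrt y$ is replaced by $g_3(\sqrt y)$. When this condition first fails, both $\sqrt y$ and $1/x$ equal $R+O(1)$. From then on $\beta=x$, and $1/x$ follows an orbit of $g_2$ backwards. By Lemma 3.3 the number of primitive steps is
$$h_3(R)+h_2(R)+O(1)=3e^{V/3}+V/6+O(1).$$
∎ (Theorem A)

*Proof of Theorem B.* Use the bimodal rule. At each step take $a=n_1+n_2+1$ with $n_1,n_2\ge1$, and give the whole weight to the child in position $n_1+1$. By Lemma 4.3 the block carrying the weight always has sign $+$. Only one interval has positive weight, so $|Df|$ will have at most one jump and $f$ at most three corners.

The numbers $S_i$ are $\beta=x_k$, repeated $n_1$ times, followed by $\alpha=Wx_k$, repeated $n_2$ times. Put $\lambda=\beta^{n_1}\alpha^{n_2}$. If $\beta<1$ and $\alpha>2$, the left side of (4.2) is at most $\frac1{\alpha-1}+\frac1{\lambda(1-\beta)}$. So (4.2) holds as soon as
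$$\lambda\ge\kappa:=\frac{\alpha-1}{(\alpha-2)(1-\beta)}.$$

Let $R=W^{1/2}$ be large and $w_k=Rx_k$. Choose $w_0\in[1/100,1/99]$ so that $(\log x_0)/V$ is irrational. Since $\log x_{k+1}=a\log x_k+n_2V$, this irrationality persists. While $w_k\le100$, the numbers $\log\beta<0<\log\alpha$ therefore have irrational ratio, and the possible values of $\lambda$ are dense in $(0,\infty)$.

Choose $\lambda\in[\kappa,\kappa+R^{-2}]$. Then $\lambda=1+(w_k+w_k^{-1})/R+O(R^{-2})$ and $w_{k+1}=\lambda w_k$, so
$$\arctan w_{k+1}-\arctan w_k=R^{-1}+O(R^{-2}).$$
Stop when $w_n>100$ for the first time. Then $x_n<1$ and Lemma 4.1 applies. As $\arctan100-\arctan(1/99)>3/2$, we have $n\ge\frac32R$ for large $R$. ∎ (Theorem B)

*Proof of Theorem D(3).* Use the unimodal rule with all $a=2$. Let the weight consist of $d-1$ indivisible parts of sizes $2^i/4$, $0\le i\le d-2$. Thus $V=(2^{d-1}-1)/4$, and every multiple of $1/4$ in $[0,V]$ is a sum of some of the parts. For $r\ge1$ put
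$$\delta=\frac1{4(2^r-1)},\qquad \log x_0=-V+\delta,\qquad n=2^{d-1}r.$$

At step $k=ir+j$, where $0\le i<2^{d-1}$ and $0\le j<r$, send parts of total weight $V-i/4$ to left children and the others to right children. Since $2^r\delta=\frac14+\delta$, induction with (4.1) gives
$$\log x_k=-V+i/4+2^j\delta,\qquad\log S_1=2^j\delta.$$
So (4.2) holds, and $\log x_n=\frac14+\delta<\log2$.

Apply Lemma 4.1 with two laps, the first increasing, on the interval labelled $2^n-1$. The map has one turning point, and $|Df|$ has at most $d-1$ jumps. Hence there are at most $d$ corners. All $\lambda_k$ are at least $e^\delta$, and $n\ge2^{d-1}\log_2\frac1{4\delta}$. Now let $r\to\infty$. ∎ (Theorem D)
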